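\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\title[Closed-loop equilibria on networks]
{Closed-loop Nash equilibria on arbitrary networks over arbitrary time horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{abstract}
We study the Nash system of a stochastic differential game with finitely or countably many players on a network.
The players may control both drift and volatility, and the Hamiltonians need not be separable or monotone.
When the noise exceeds a threshold which is independent of the number of players and of the horizon, we construct a
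classical solution in which influence decays exponentially with distance.  We then solve the convergence problem in
this regime, uniformly in time.  Equilibria on sparse graphs converge to the equilibrium on the local limit, and
equilibria on any graph of large minimum degree are close to a mean field game.  For drift control with strongly
convex costs there is no other closed-loop equilibrium.  The proofs carry the Wiener algebra method of Duchon and
Robert, as adapted to mean field games by Ambrose, to infinitely many variables.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Nash system
\begin{equation}\label{nash}
\partial_{t}u^{i}+\nu\Delta u^{i}+\sum_{j\in I}c^{j}(x,\partial_{j}u^{j})\cdot\partial_{j}u^{i}
+f^{i}(x,\partial_{i}u^{i})=0,\qquad i\in I,
\end{equation}
posed for $t\in[0,T]$ with the terminal conditions
\begin{equation}\label{terminal}
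u^{i}(T,x)=g^{i}(x).
\end{equation}
Here $I$ is a finite or countably infinite set of players, and the state $x=(x_{j})_{j\in I}$ lies in
$\X=(\T^{d})^{I}$, with $\T=\mathbb{R}/2\pi\mathbb{Z}$.  The constant $\nu>0$ measures the noise, and
$\Delta=\sum_{j}\Delta_{j}$.  We let $\mathcal{D}$ be the set of multi-indices in $d$ variables of order one or two, and
$\partial_{j}u=(\partial_{j}^{\mu}u)_{\mu\in\mathcal{D}}$ lists the first \emph{and second} derivatives of $u$ in $x_{j}$.

The system comes from the following game.  Player $i$ chooses an action $a$ in a compact set $A$, and this gives her
state the generator $\nu\Delta_{i}+b^{i}(x,a)\cdot\partial_{i}$.  She pays at the rate $\ell^{i}(x,a)$, and she pays $g^{i}$ at
time $T$.  We assume that $b^{i}$ and $\ell^{i}$ are continuous, and that $b^{i}(x,a)\cdot z+\ell^{i}(x,a)$ has a minimizer
$a^{i}(x,z)$ which is continuous for the values of $z$ under consideration.  Then
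\[
c^{i}(x,z)=b^{i}(x,a^{i}(x,z)),\qquad f^{i}(x,z)=\ell^{i}(x,a^{i}(x,z)),
\]
and a solution of \eqref{nash} yields an equilibrium in feedback, or closed-loop, strategies.

When each player interacts weakly with all the others, one expects the equilibria to approach a mean field game
\cite{LL}, \cite{HMC}.  This was proved for monotone games by Cardaliaguet, Delarue, Lasry, and Lions \cite{CDLL}, and
in a weak sense without monotonicity by Lacker \cite{Lacker}.  Later work treats non-symmetric semi-monotone games
\cite{CR2}, \cite{CJR}, interaction through the controls \cite{JM}, and sharp rates \cite{AL}.  These results concern a fixed
horizon and an uncontrolled volatility.  Rates for games with controlled volatility have been obtained from the
stochastic maximum principle \cite{BH}, which does not involve the Nash system.  To our knowledge, estimates for the
Nash system of a diffusive game which are uniform in both the number of players and the horizon are available only in
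the linear-quadratic case \cite{CR1}, \cite{R2}.

Much less is known when each player has few neighbors.  For uncontrolled dynamics the limit is described by local
convergence of graphs \cite{LRW}.  The same holds, under a contraction condition, for games in which a deviation
leaves the actions of the other players unchanged \cite{NT}.  The closed-loop problem is harder: every player reacts to
every other, so $u^{i}$ depends on all the variables even if the costs involve only nearest neighbors.  Linear-quadratic
models have been solved on transitive graphs \cite{LS}, on directed chains \cite{FFI}, and under structural conditions
\cite{CR1}.  For nonlinear games the closest result we know is that of Redaelli \cite{R1}, who solves a class of infinite
Nash systems for a short time.  These works leave open whether a nonlinear closed-loop game on an infinite network is
well posed over long horizons, and whether it is the limit of the games on finite networks.

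We answer both questions affirmatively when the noise is large compared with the data.  The threshold is explicit, and
it does not depend on $T$, on the number of players, or on their degrees.  Above it we solve \eqref{nash}
(Theorem \ref{thm:main}) and its ergodic version (Theorem \ref{thm:ergodic}).  The solution gives a Markov perfect
equilibrium (Theorem \ref{thm:verification}).  For drift control with strongly convex costs this is the only closed-loop
equilibrium, even among path-dependent ones (Theorem \ref{thm:unique}).  Equilibria converge exponentially fast along
locally convergent graphs (Theorem \ref{thm:local} and Corollary \ref{cor:local}).  The same estimates solve the mean
field convergence problem, with controlled volatility and uniformly in $T$, on every network of large minimum degree
(Theorem \ref{thm:dense}).

The results are perturbative.  They are set on the torus, and they require $c^{i}$ and $f^{i}$ to be analytic in $z$.
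Some restriction on the noise is necessary for our main estimate: in the Kuramoto game of \cite{CCS}, our threshold is
correct up to a constant factor (Proposition \ref{prop:sharp}).  We make no claim about graphs of bounded degree below
the threshold.

The method comes from Ambrose \cite{Ambrose}, who adapted the work of Duchon and Robert on vortex sheets \cite{DR} to
the mean field games system.  He solves a Duhamel formulation in Wiener-type spaces in which the supremum in time is
taken inside the sum over frequencies.  In these spaces the heat operator gains two full derivatives, and the structure
of the Hamiltonian plays no role.  Our observation is that this gain also absorbs the sum over players in \eqref{nash}.
Related uses of absolutely convergent Fourier series in infinitely many variables go back to Holley and Stroock
\cite{HS} and to Kirkwood and Thomas \cite{KT}, for spin systems.  In the mean field limit we follow \cite{CDLL} in
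inserting a limiting solution into the Nash system, and our series indexed by trees are related to the observables of
Jabin, Poyato, and Soler \cite{JPS}.

Section \ref{sec:remark} explains why two derivatives are the right gain.  We solve the Nash system in
Section \ref{sec:main}, and we return to the game in Section \ref{sec:game}.  Sections \ref{sec:sparse} and
\ref{sec:dense} treat the sparse limit and the mean field limit.

\section{A remark on the number of players}\label{sec:remark}

The sum in \eqref{nash} has one term for each player, and estimating the terms separately gives constants which grow
with $I$.  Consider instead its action on one Fourier mode.  For $k=(k_{j})\in(\mathbb{Z}^{d})^{I}$ with finitely many
nonzero entries, let
\[
e_{k}(x)=\exp\Big(\ii\sum_{j}k_{j}\cdot x_{j}\Big),\qquad |k|^{2}=\sum_{j}|k_{j}|^{2}.
\]
Since $k_{j}$ has integer entries, we have
\begin{equation}\label{integer}
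|k_{j}^{\mu}|\leq|k_{j}|^{2},\qquad\mu\in\mathcal{D}.
\end{equation}
Thus $|\sum_{j}c^{j}\cdot\partial_{j}e_{k}|\leq|k|^{2}\sup_{j}\sum_{\mu}|c^{j}_{\mu}|$, however many players there are, while
$\Delta e_{k}=-|k|^{2}e_{k}$.

There is no room to spare, even if only the drift is controlled.  If $k$ has $n$ nonzero entries, all of length one, then
the first-order terms can have size $n$, and $|k|^{2}=n$.  The number of players involved in a mode acts as a frequency,
and for this frequency the coupling has the same order as the Laplacian.  We therefore need the full gain of two
derivatives.  Once we have it, control of the volatility costs nothing more.  Uniformity in $T$ comes from the fact that
$|k|^{2}\geq1$ for $k\neq0$.

\section{The large noise theorem}\label{sec:main}

We reformulate the system in Section \ref{sec:duhamel}, and we set up the spaces and estimates in
Sections \ref{sec:spaces} and \ref{sec:operators}.  Existence is proved in Section \ref{sec:first}.  The ergodic problem
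and examples follow.

\subsection{Duhamel formulation}\label{sec:duhamel}

Our functions are absolutely convergent series $h=\sum_{k}\hat{h}(k)e_{k}$, and hence are continuous on the compact space
$\X$.  We write $\mathbb{P}h=h-\hat{h}(0)$.  For a family of coefficients $c=(c^{j})_{j\in I}$, let
\[
Q(c,h)=\sum_{j}c^{j}\cdot\partial_{j}h,\qquad(\mathcal{K}h)(t)=\int_{t}^{T}e^{\nu(s-t)\Delta}h(s)\,ds.
\]
For a family $u=(u^{j})_{j\in I}$, let
\[
c^{j}[u]=c^{j}(\cdot,\partial_{j}u^{j}),\qquad\mathcal{N}^{i}(u)=Q(c[u],u^{i})+f^{i}(\cdot,\partial_{i}u^{i}).
\]
Integrating each Fourier coefficient in time turns \eqref{nash}, \eqref{terminal} into
\begin{equation}\label{duhamel}
u^{i}=e^{\nu(T-t)\Delta}g^{i}+\mathcal{K}\mathcal{N}^{i}(u).
\end{equation}
The right-hand side depends only on the functions $\mathbb{P}u^{j}$.  We solve for these first, and then read the means off
\eqref{duhamel}.

\subsection{Function spaces}\label{sec:spaces}

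Let $\varrho:I\times I\to[0,\infty]$ be a pseudometric.  The main cases are a multiple of a graph distance and
$\varrho\equiv0$.  For each player $i$ we define the weight
\[
\omega_{i}(k)=\exp\big(\max\{\varrho(i,j):k_{j}\neq0\}\big),\qquad\omega_{i}(0)=1.
\]
Then $\omega_{i}(k+l)\leq\omega_{i}(k)\omega_{i}(l)$.  The triangle inequality also gives
\begin{equation}\label{weight}
\omega_{i}(k+l)\leq\omega_{i}(k)\,\omega_{j}(l)\qquad\text{whenever }k_{j}\neq0.
\end{equation}
With the convention $\infty\cdot0=0$, we set
\[
|h|_{0,i}=\sum_{k}\omega_{i}(k)|\hat{h}(k)|,\qquad|h|_{2,i}=\sum_{k}|k|^{2}\omega_{i}(k)|\hat{h}(k)|.
\]
For series whose coefficients are continuous in $t\in[0,T]$, we place the supremum inside the sum, as in \cite{Ambrose}:
\[
\|h\|_{0,i}=\sum_{k}\omega_{i}(k)\sup_{t}|\hat{h}(t,k)|,\qquad
\|h\|_{2,i}=\sum_{k}|k|^{2}\omega_{i}(k)\sup_{t}|\hat{h}(t,k)|.
\]
When the subscript $i$ is omitted, the weight is $1$.  The norm of a coefficient $(c^{j}_{\mu})_{\mu\in\mathcal{D}}$ is the sum
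of the norms of its components.  For a list of derivatives such as $\partial_{j}h$ we take the maximum instead.

\subsection{Operator estimates}\label{sec:operators}

\begin{lemma}\label{lem:operators}
For every $i\in I$ we have
\begin{gather}
\|hh'\|_{0,i}\leq\|h\|_{0,i}\|h'\|_{0,i},\qquad\|\partial_{i}h\|_{0,i}\leq\|h\|_{2,i},\label{algebra}\\
\|Q(c,h)\|_{0,i}\leq\Big(\sup_{j}\|c^{j}\|_{0,j}\Big)\|h\|_{2,i},\label{Qweighted}\\
\|Q(c,h)\|_{0}\leq\Big(\sup_{j}e^{-\varrho(i,j)}\|c^{j}\|_{0}\Big)\|h\|_{2,i},\label{Qlocal}\\
\|\mathcal{K}h\|_{2,i}\leq\nu^{-1}\|h\|_{0,i}.\label{gain}
\end{gather}
The estimates \eqref{algebra}--\eqref{Qlocal} also hold for the norms at a fixed time.
\end{lemma}

\begin{proof}
The estimates \eqref{algebra} follow from the convolution formula and \eqref{integer}.  Next, we have
\[
Q(c,h)=\sum_{k}\ \sum_{j:k_{j}\neq0}\ \sum_{\mu,l}\hat{c}^{j}_{\mu}(l)(\ii k_{j})^{\mu}\hat{h}(k)\,e_{k+l}.
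\]
By \eqref{integer} and \eqref{weight},
\[
\|Q(c,h)\|_{0,i}\leq\sum_{k}\omega_{i}(k)\sup_{t}|\hat{h}(t,k)|\sum_{j}|k_{j}|^{2}\|c^{j}\|_{0,j},
\]
which gives \eqref{Qweighted}.  For \eqref{Qlocal} we use instead that $1\leq e^{-\varrho(i,j)}\omega_{i}(k)$ when $k_{j}\neq0$.
Finally, \eqref{gain} holds mode by mode, because $|k|^{2}\int_{t}^{T}e^{-\nu|k|^{2}(s-t)}\,ds\leq1/\nu$.
\end{proof}

Since $\varrho\equiv0$ is allowed, each estimate also holds without weights.  To study the laws of the states we will need
one linear result.

\begin{lemma}\label{lem:linear}
Suppose $\sup_{j}\|c^{j}\|_{0,j}\leq\nu/12$.  Let $t\in(0,T]$ and $|\varphi|_{0,i}<\infty$.  Then there is a series $\psi$ on $[0,t]$,
with absolutely continuous coefficients, such that
\[
\partial_{s}\psi+\nu\Delta\psi+Q(c,\psi)=0,\qquad\psi(t)=\varphi,
\]
and
\begin{equation}\label{linear}
\|\psi\|_{0,i}\leq2|\varphi|_{0,i},\qquad\int_{0}^{t}|\psi(s)|_{2,i}\,ds\leq\frac{2}{\nu}|\varphi|_{0,i}.
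\end{equation}
\end{lemma}

\begin{proof}
Given $h$, let $\psi(s)=e^{\nu(t-s)\Delta}\varphi+\int_{s}^{t}e^{\nu(r-s)\Delta}h(r)\,dr$.  By Tonelli's theorem, applied to each
mode, both $\|\psi\|_{0,i}$ and $\nu\int_{0}^{t}|\psi|_{2,i}\,ds$ are at most $|\varphi|_{0,i}+\int_{0}^{t}|h|_{0,i}\,ds$.
By \eqref{Qweighted}, the map $h\mapsto Q(c,\psi)$ is a contraction with constant $1/12$ for the norm
$\int_{0}^{t}|h|_{0,i}\,ds$.  Its fixed point has norm at most $|\varphi|_{0,i}/11$, and \eqref{linear} follows.
\end{proof}

\subsection{The first main theorem}\label{sec:first}

We make one assumption on the data.

\medskip\noindent
{\bf (A1)} There is $R>0$ such that, for $\max_{\mu}|z_{\mu}|\leq R$,
\[
c^{i}(x,z)=\sum_{\beta}c^{i}_{\beta}(x)z^{\beta},\qquad f^{i}(x,z)=\sum_{\beta}f^{i}_{\beta}(x)z^{\beta},
\]
where $\beta$ runs over the multi-indices in the variables $(z_{\mu})_{\mu\in\mathcal{D}}$.  The data are real, and for all $i\in I$,
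\[
\sum_{\beta}(1+|\beta|)R^{|\beta|}|c^{i}_{\beta}|_{0,i}\leq\frac{\nu}{12},\qquad
\sum_{\beta}(1+|\beta|)R^{|\beta|}|f^{i}_{\beta}|_{0,i}\leq\frac{\nu R}{12},\qquad|g^{i}|_{2,i}\leq\frac{R}{2}.
\]

\medskip
If the two sums are bounded in $i$ for some $R\geq2\sup_{i}|g^{i}|_{2,i}$, then {\bf(A1)} holds for all large $\nu$.  If {\bf(A1)} holds
for some $\varrho$, then it holds for $\varrho\equiv0$.  By \eqref{algebra}, whenever $z$ and $z'$ have norm at most $R$,
\begin{equation}\label{composition}
\begin{aligned}
\|c^{i}(\cdot,z)\|_{0,i}&\leq\frac{\nu}{12},&\qquad\|c^{i}(\cdot,z)-c^{i}(\cdot,z')\|_{0,i}&\leq\frac{\nu}{12R}\|z-z'\|_{0,i},\\
\|f^{i}(\cdot,z)\|_{0,i}&\leq\frac{\nu R}{12},&\|f^{i}(\cdot,z)-f^{i}(\cdot,z')\|_{0,i}&\leq\frac{\nu}{12}\|z-z'\|_{0,i}.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:main}
Assume {\bf(A1)}.  For every $T>0$, the problem \eqref{nash}, \eqref{terminal} has a real classical solution with
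\begin{equation}\label{mainBound}
\sup_{i}\|u^{i}\|_{2,i}\leq R.
\end{equation}
It is the only solution with $\sup_{i}\|u^{i}\|_{2}\leq R$.  For all $i\in I$ and $\mu\in\mathcal{D}$, it satisfies
\begin{equation}\label{influence}
\sum_{j}e^{\varrho(i,j)}\sup_{t,x}|\partial_{j}^{\mu}u^{i}(t,x)|\leq R.
\end{equation}
\end{theorem}

\begin{proof}
Consider the set of families of real, mean-zero series which satisfy \eqref{mainBound}.  It is complete for the distance
$\sup_{i}\|u^{i}-\tilde{u}^{i}\|_{2,i}$.  Let $\mathcal{T}^{i}(u)$ be $\mathbb{P}$ applied to the right-hand side of \eqref{duhamel}.
Lemma \ref{lem:operators} and \eqref{composition} give $\|\mathcal{N}^{i}(u)\|_{0,i}\leq\nu R/6$, and therefore
\[
\|\mathcal{T}^{i}(u)\|_{2,i}\leq R/2+R/6\leq R.
\]
For two families $u$ and $\tilde{u}$ in the set, we write
\begin{equation}\label{splitting}
\mathcal{N}^{i}(u)-\mathcal{N}^{i}(\tilde{u})=Q(c[\tilde{u}],u^{i}-\tilde{u}^{i})+Q(c[u]-c[\tilde{u}],u^{i})
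+\big(f^{i}(\cdot,\partial_{i}u^{i})-f^{i}(\cdot,\partial_{i}\tilde{u}^{i})\big).
\end{equation}
Each of the three terms has norm at most $\nu/12$ times the distance between $u$ and $\tilde{u}$.  Hence
\begin{equation}\label{lipschitz}
\sup_{i}\|\mathcal{N}^{i}(u)-\mathcal{N}^{i}(\tilde{u})\|_{0,i}\leq\frac{\nu}{4}\sup_{i}\|u^{i}-\tilde{u}^{i}\|_{2,i}.
\end{equation}
By \eqref{gain}, $\mathcal{T}$ is a contraction with constant $1/4$.

We add to its fixed point the means prescribed by \eqref{duhamel}.  The Fourier coefficients are then $C^{1}$ in time, and
the series for every term of \eqref{nash} converges absolutely and uniformly.  The solution is thus classical.  The same
contraction with $\varrho\equiv0$ gives uniqueness.  Finally, \eqref{influence} follows from
$\sum_{j}e^{\varrho(i,j)}|k_{j}^{\mu}|\leq|k|^{2}\omega_{i}(k)$.
\end{proof}

\subsection{The ergodic problem}\label{sec:ergodic}

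For long-run average costs, the unknowns are constants $\chi^{i}$ and mean-zero functions $\bar{u}^{i}(x)$ with
\begin{equation}\label{ergodic}
\nu\Delta\bar{u}^{i}+\mathcal{N}^{i}(\bar{u})=\chi^{i},\qquad i\in I.
\end{equation}

\begin{theorem}\label{thm:ergodic}
Assume {\bf(A1)}.  Then \eqref{ergodic} has exactly one solution with $\sup_{i}|\bar{u}^{i}|_{2,i}\leq R$.  For all $T$, $i$, and
$t\in[0,T]$, the solution of Theorem \ref{thm:main} satisfies
\[
|u^{i}(t)-\bar{u}^{i}|_{2,i}\leq2Re^{-\nu(T-t)/2}.
\]
\end{theorem}

\begin{proof}
The estimates just proved show that $\bar{u}\mapsto(-\nu\Delta)^{-1}\mathbb{P}\mathcal{N}(\bar{u})$ is a contraction of the ball of radius
$R$, with values in the ball of radius $R/6$.  We take its fixed point, and we let $\chi^{i}$ be the mean of
$\mathcal{N}^{i}(\bar{u})$.  Then $\bar{u}^{i}+(T-t)\chi^{i}$ solves \eqref{nash} with terminal value $\bar{u}^{i}$.

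We measure the difference of the two solutions with a factor $e^{\nu(T-t)/2}$ inserted in each supremum over $t$.  Call the
resulting distance $\delta$; it is finite because $T$ is.  In the proof of \eqref{lipschitz}, every product contains exactly one
difference, so \eqref{lipschitz} holds with the factor inserted on both sides.  Since $\nu|k|^{2}-\nu/2\geq\nu|k|^{2}/2$ for
$k\neq0$, so does \eqref{gain}, with constant $2/\nu$.  Thus $\delta\leq R/2+R/6+\delta/2$, and $\delta\leq2R$.
\end{proof}

\subsection{Examples}\label{sec:examples}

Let $d=1$, and let player $i$ choose $a=(a_{1},a_{2})\in[-\nu/2,\nu/2]^{2}$.  Her state has drift $a_{1}$ and diffusion
coefficient $\nu+a_{2}$, and she pays at the rate $|a|^{2}/(2h^{i}(x))+p^{i}(x)$, where $h^{i}>0$.  As long as the minimizer is
interior, we have
\[
c^{i}=-h^{i}(x)z,\qquad f^{i}=\tfrac{1}{2}h^{i}(x)|z|^{2}+p^{i}(x).
\]
The system is fully nonlinear, and the Hamiltonian is not separable.  If $|h^{i}|_{0,i}$, $|p^{i}|_{0,i}$, and $|g^{i}|_{2,i}$ are
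bounded in $i$, then {\bf(A1)} holds for large $\nu$, and the minimizer is indeed interior.  On a graph of bounded degree, with
$\varrho$ any multiple of the graph distance, it suffices that these functions depend only on $i$ and her neighbors and be
bounded in $C^{s}$ for a large enough $s$.

Our second example is the Kuramoto game of \cite{CCS}.  There are $N$ players on $\T$ who control their drifts, and the
system is
\begin{equation}\label{kuramoto}
\partial_{t}u^{i}+\nu\Delta u^{i}-\sum_{j}u^{j}_{x_{j}}u^{i}_{x_{j}}+\frac{1}{2}(u^{i}_{x_{i}})^{2}
-\frac{\kappa}{N}\sum_{j}\cos(x_{i}-x_{j})=0,\qquad u^{i}(T)=0.
\end{equation}
With $\varrho\equiv0$ and $R=\nu/24$, assumption {\bf(A1)} holds for $0\leq\kappa\leq\nu^{2}/1152$.  Only the constant can be improved.

\begin{proposition}\label{prop:sharp}
Let $\kappa>2\nu^{2}$ and $T>\pi(\kappa/2-\nu^{2})^{-1/2}$.  There is no $R$ such that, for infinitely many $N$, the problem
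\eqref{kuramoto} has a solution with $\max_{i}\|u^{i}\|_{2}\leq R$.
\end{proposition}

\begin{proof}
Suppose there is such an $R$.  For fixed $N$, classical solutions are unique by an $L^{2}$ estimate for the difference.  The
solution is therefore invariant under relabeling of the players, under common translations, and under $x\mapsto-x$.  In
particular the coefficients $\hat{u}^{j}(l)$ are real, and they vanish unless $\sum_{s}l_{s}=0$.  For $s\neq j$, averaging over
relabelings gives
\begin{equation}\label{exchange}
\sum_{l:\,l_{s}\neq0}|\hat{u}^{j}(l)|\leq\frac{1}{N-1}\sum_{l}|l|^{2}|\hat{u}^{j}(l)|\leq\frac{R}{N-1}.
\end{equation}
A nonzero mode which occurs has at least two nonzero entries, so its coefficient obeys the same bound.

Let $\one_{j}$ denote the coordinate vectors, and let $\theta(t)=-\sum_{p\neq1}\hat{u}^{1}(t,\one_{1}-\one_{p})$.  In the equation for
$u^{1}$ we add up the coefficients of the modes $\one_{1}-\one_{p}$, $p\neq1$.  The term $-\sum_{j}u^{j}_{x_{j}}u^{1}_{x_{j}}$ contributes
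\[
\sum_{j,k}k_{j}\hat{u}^{1}(k)\sum_{p\neq1}l_{j}\hat{u}^{j}(l),\qquad l=\one_{1}-\one_{p}-k.
\]
Here $|l_{j}|\leq2|k_{j}|$ whenever $k_{j}\neq0$.  Suppose that $\one_{1}-k$ has a nonzero entry at some $s\neq j$.  Then $l_{s}\neq0$
for all $p\neq s$, and \eqref{exchange} bounds the inner sum by $4|k_{j}|R/(N-1)$.  These pairs $(j,k)$ contribute at most
$4R^{2}/(N-1)$ in total.  The remaining pairs have $k=\one_{1}-\one_{j}$ with $j\neq1$, and they contribute
$-\theta^{2}(N-2)/(N-1)$.  The term $\frac{1}{2}(u^{1}_{x_{1}})^{2}$ has the same form with $j=1$, so it contributes $O(1/N)$.
Since $|\theta|\leq R$, we find
\[
-\theta'=(\theta-\nu)^{2}+\kappa/2-\nu^{2}+O(1/N).
\]
For large $N$ this gives $-\theta'\geq(\theta-\nu)^{2}+\zeta^{2}$ with some $\zeta>\pi/T$.  Then $\arctan((\theta-\nu)/\zeta)$ changes by more
than $\pi$ on $[0,T]$, which is impossible.
\end{proof}

The value $2\nu^{2}$ agrees with the critical coupling found in \cite{CCS} when the discount rate is zero.

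\section{Equilibria}\label{sec:game}

We now return to the game.  Let $(\alpha^{j})_{j\in I}$ be progressively measurable $A$-valued processes on a filtered
probability space.  A \emph{state process} for these actions is a continuous adapted $\X$-valued process $X$ such that,
for each $k$,
\[
e_{k}(X_{t})-\int^{t}(L_{r}e_{k})(X_{r})\,dr,\qquad L_{r}=\nu\Delta+\sum_{j}b^{j}(X_{r},\alpha^{j}_{r})\cdot\partial_{j},
\]
is a martingale.  Suppose the coefficients $b^{j}(X,\alpha^{j})$ are bounded uniformly in $j$.  Summing over modes gives
\begin{equation}\label{dynkin}
\E[\psi(t,X_{t})\mid\mathcal{F}_{s}]-\psi(s,X_{s})=\E\Big[\int_{s}^{t}(\partial_{r}+L_{r})\psi(r,X_{r})\,dr\ \Big|\ \mathcal{F}_{s}\Big]
\end{equation}
whenever $\psi$ has absolutely continuous coefficients, $\|\psi\|_{0}<\infty$, and $|\partial_{r}\psi|_{0}+|\psi|_{2}$ is integrable in time.
This covers the functions of Lemma \ref{lem:linear} and Theorem \ref{thm:main}.  We define the feedbacks
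\[
a_{*}^{j}(t,x)=a^{j}(x,\partial_{j}u^{j}(t,x)).
\]

\begin{theorem}\label{thm:verification}
Assume {\bf(A1)}, and fix a starting time $s$ and a law for $X_{s}$.  There is a state process with
$\alpha^{j}_{t}=a_{*}^{j}(t,X_{t})$ for all $j$, and its law is unique.  The expected cost of player $i$ is $\E u^{i}(s,X_{s})$.  If the
players $j\neq i$ use these feedbacks and player $i$ uses any action process, then her expected cost is at least
$\E u^{i}(s,X_{s})$.
\end{theorem}

\begin{proof}
The coefficients $c^{j}[u]$ are continuous and bounded by $\nu/12$, so the diffusion matrices are positive.  If we freeze all but
finitely many coordinates, a solution exists, since a finite-dimensional martingale problem with bounded continuous
coefficients has a solution \cite[Section 6.1]{SV}.  Each coordinate is tight as the finite set increases to $I$, and by
continuity of the coefficients any limit point is a state process.

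Let $\varphi$ be a trigonometric polynomial, and let $\psi$ be given by Lemma \ref{lem:linear} with $c=c[u]$ and $\varrho\equiv0$.
Then \eqref{dynkin} gives $\E[\varphi(X_{t})\mid\mathcal{F}_{r}]=\psi(r,X_{r})$ for $s\leq r\leq t$.  This determines the finite-dimensional
distributions of $X$.

If the players $j\neq i$ use the feedbacks, then \eqref{nash} and \eqref{dynkin} give
\[
\E\Big[\int_{s}^{T}\ell^{i}(X,\alpha^{i})\,dt+g^{i}(X_{T})-u^{i}(s,X_{s})\Big]
=\E\int_{s}^{T}\big[H^{i}(\alpha^{i})-H^{i}(a_{*}^{i})\big]\,dt,
\]
where $H^{i}(a)=b^{i}(X,a)\cdot\partial_{i}u^{i}+\ell^{i}(X,a)$.  The integrand is nonnegative, and it vanishes for $\alpha^{i}=a_{*}^{i}$.
\end{proof}

We call this process the \emph{equilibrium process}.  For drift control we can exclude all other equilibria, whether or
not they are Markovian, regular, or local.

\medskip\noindent
{\bf (A2)} The set $A\subset\mathbb{R}^{d}$ is convex, and $b^{i}(x,a)\cdot\partial_{i}=a\cdot D_{i}$, where $D_{i}$ is the gradient in $x_{i}$.
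The derivative $D_{a}\ell^{i}$ is continuous, and there are $\ell_{0},\ell_{1}>0$, independent of $i$, such that
\[
(D_{a}\ell^{i}(x,a)-D_{a}\ell^{i}(x,a'))\cdot(a-a')\geq\ell_{0}|a-a'|^{2},\qquad|D_{a}\ell^{i}|\leq\ell_{1}.
\]

\medskip
Consider a filtered probability space with independent Brownian motions $W^{j}$, actions $\alpha^{j}$, and adapted states which
satisfy $dX^{j}=\alpha^{j}dt+\sqrt{2\nu}\,dW^{j}$ on $[0,T]$.  In the closed-loop game, a deviation of player $i$ to an action process
$\alpha'$ leaves the other actions unchanged as functions of the sample point.  It multiplies the probability measure by the
stochastic exponential of $(2\nu)^{-1/2}\int(\alpha'-\alpha^{i})\cdot dW^{i}$, so that $X^{i}$ acquires the drift $\alpha'$.  We speak of a
\emph{closed-loop equilibrium} if no such deviation lowers the expectation of $\int_{0}^{T}\ell^{i}(X,\alpha')\,dt+g^{i}(X_{T})$.  For
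finitely many players, this includes every Nash equilibrium in strategies which depend on the past of all the states.

\begin{theorem}\label{thm:unique}
Assume {\bf(A1)} and {\bf(A2)}.  In every closed-loop equilibrium, $\alpha^{j}_{t}=a_{*}^{j}(t,X_{t})$ almost everywhere, for all $j$.
\end{theorem}

\begin{proof}
Let $\delta^{j}=\alpha^{j}-a_{*}^{j}(t,X_{t})$, and fix $i$.  By It\^{o}'s formula and \eqref{nash}, the realized cost of player $i$ is
\[
\Gamma=u^{i}(0,X_{0})+\int_{0}^{T}\xi\,dt+\sqrt{2\nu}\sum_{j}\int_{0}^{T}D_{j}u^{i}\cdot dW^{j},
\]
where
\[
\xi=\ell^{i}(X,\alpha^{i})-\ell^{i}(X,a_{*}^{i})+\sum_{j}\delta^{j}\cdot D_{j}u^{i}.
\]
The sums converge because $\sum_{j}\sup|D_{j}u^{i}|\leq\|u^{i}\|_{2}\leq R$.

Suppose all the $\delta^{j}$ vanish on $[s_{1},T]$; this is true for $s_{1}=T$.  For $s<s_{1}$, set
\[
Y_{j}^{2}=\E\int_{s}^{s_{1}}|\delta^{j}|^{2}dt,\qquad Y=\sup_{j}Y_{j}<\infty,\qquad M=\int_{s}^{s_{1}}\delta^{i}\cdot dW^{i}.
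\]
Since $A$ is convex, $\alpha'=\alpha^{i}-\varepsilon\delta^{i}1_{[s,s_{1}]}$ is admissible for $\varepsilon\in[0,1]$.  The expected cost has a
nonnegative derivative at $\varepsilon=0$, which means that
\[
\E\int_{s}^{s_{1}}D_{a}\ell^{i}(X,\alpha^{i})\cdot\delta^{i}\,dt+(2\nu)^{-1/2}\,\E[\Gamma M]\leq0.
\]
We substitute the formula for $\Gamma$.  The $\mathcal{F}_{s}$-measurable terms are orthogonal to $M$, and $\xi$ vanishes after $s_{1}$.
Therefore
\[
\E\int_{s}^{s_{1}}\big(D_{a}\ell^{i}(X,\alpha^{i})+D_{i}u^{i}\big)\cdot\delta^{i}\,dt
\leq-(2\nu)^{-1/2}\,\E\Big[M\int_{s}^{s_{1}}\xi\,dt\Big].
\]
The minimality of $a_{*}^{i}$ gives $(D_{a}\ell^{i}(X,a_{*}^{i})+D_{i}u^{i})\cdot\delta^{i}\geq0$, so the left-hand side is at least
$\ell_{0}Y_{i}^{2}$.  By the Cauchy--Schwarz and Minkowski inequalities, the right-hand side is at most
$(2\nu)^{-1/2}(s_{1}-s)^{1/2}(\ell_{1}+R)Y_{i}Y$.  Taking the supremum over $i$, we find that $Y=0$ if
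$s_{1}-s<2\nu\ell_{0}^{2}/(\ell_{1}+R)^{2}$.  Finitely many steps cover $[0,T]$.
\end{proof}

\section{Sparse networks}\label{sec:sparse}

We next show that a change in the game has an exponentially small effect on distant players.  Consider two games with
the same $I$ and $T$, and mark the second with tildes.  Suppose both satisfy {\bf(A1)} with the same $\nu$ and $R$, the first
for the pseudometric $\varrho$ and the second for the zero pseudometric.  Let $S$ be the set of players $j$ for whom
$(c^{j},f^{j},g^{j})\neq(\tilde{c}^{j},\tilde{f}^{j},\tilde{g}^{j})$, and let $r(i)=\inf_{j\in S}\varrho(i,j)$.

\begin{theorem}\label{thm:local}
For all $i\in I$ we have $\|u^{i}-\tilde{u}^{i}\|_{2}\leq2Re^{-r(i)}$.  If the equilibrium processes start at time zero from the same
point, then for all $t\in[0,T]$ and all $\varphi$ with $|\varphi|_{0,i}<\infty$,
\[
|\E\varphi(X_{t})-\E\varphi(\tilde{X}_{t})|\leq e^{-r(i)}|\varphi|_{0,i}.
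\]
\end{theorem}

\begin{proof}
Let $r_{n}=\min(r,n)$, so that $r_{n}(i)\leq r_{n}(j)+\varrho(i,j)$.  The quantity
\[
\delta=\max\Big(2R,\ \sup_{j}e^{r_{n}(j)}\|u^{j}-\tilde{u}^{j}\|_{2}\Big)
\]
is finite.  We claim that for every $j$,
\begin{equation}\label{coefficients}
\|c^{j}[u]-\tilde{c}^{j}[\tilde{u}]\|_{0}\leq\frac{\nu\delta}{12R}e^{-r_{n}(j)}.
\end{equation}
For $j\notin S$ this is the Lipschitz bound in \eqref{composition}.  For $j\in S$ the left-hand side is at most $\nu/6$, and
$r_{n}(j)=0$.

Let $i\notin S$.  We split the difference of the nonlinear terms as in \eqref{splitting}, with $\tilde{c}[\tilde{u}]$ in place of
$c[\tilde{u}]$.  We estimate the middle term by \eqref{Qlocal}, \eqref{coefficients}, and \eqref{mainBound}, and the other two
without weights.  Each term has norm at most $\nu\delta e^{-r_{n}(i)}/12$.  The terminal data of player $i$ agree, so \eqref{gain}
gives $e^{r_{n}(i)}\|u^{i}-\tilde{u}^{i}\|_{2}\leq\delta/4$.  For $i\in S$ this quantity is at most $2R$.  Thus $\delta\leq\max(2R,\delta/4)$, and
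hence $\delta=2R$.  Letting $n\to\infty$ proves the first claim.

Let $\psi$ be given by Lemma \ref{lem:linear} with $c=c[u]$.  We apply \eqref{dynkin} to $\psi$ along both processes, and subtract:
\[
\E\varphi(\tilde{X}_{t})-\E\varphi(X_{t})=\E\int_{0}^{t}Q(\tilde{c}[\tilde{u}]-c[u],\psi)(s,\tilde{X}_{s})\,ds.
\]
By \eqref{Qlocal} and \eqref{coefficients}, the integrand is bounded by $\frac{\nu}{6}e^{-r(i)}|\psi(s)|_{2,i}$.  We conclude with
\eqref{linear}.
\end{proof}

\subsection{Local limits of graphs}\label{sec:limits}

A \emph{network} is a matrix $w_{ij}\geq0$ with $\sum_{j}w_{ij}=1$.  Player $i$ sees the others through the measure
$m^{i}_{x}=\sum_{j}w_{ij}\delta_{x_{j}}$.  A locally finite graph defines a network by $w_{ij}=1/\deg(i)$ for the neighbors $j$ of $i$,
with $w_{ii}=1$ if $i$ is isolated.

For a probability measure $m$ on $\T^{d}$, write $\langle m,l\rangle=\int e^{\ii l\cdot y}\,m(dy)$.  We consider series
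\begin{equation}\label{star}
h(y,m)=\sum_{n\geq0}\ \sum_{l_{0},\ldots,l_{n}\in\mathbb{Z}^{d}}h_{l_{0}\ldots l_{n}}\,
e^{\ii l_{0}\cdot y}\langle m,l_{1}\rangle\cdots\langle m,l_{n}\rangle
\end{equation}
with $h_{-l}=\overline{h_{l}}$ and $[h]_{0}<\infty$, where
\[
[h]_{0}=\sum4^{n}|h_{l_{0}\ldots l_{n}}|,\qquad[h]_{2}=\sum4^{n}(|l_{0}|^{2}+\cdots+|l_{n}|^{2})|h_{l_{0}\ldots l_{n}}|.
\]
These include sufficiently smooth pair interactions, and polynomials in them.

\medskip\noindent
{\bf (A3)} There are series $c_{\beta}$, $f_{\beta}$, $g$ of the form \eqref{star} such that $c^{i}_{\beta}(x)=c_{\beta}(x_{i},m^{i}_{x})$,
$f^{i}_{\beta}(x)=f_{\beta}(x_{i},m^{i}_{x})$, and $g^{i}(x)=g(x_{i},m^{i}_{x})$.  They satisfy the three inequalities of {\bf(A1)}, with
$[\,\cdot\,]_{0}$ and $[\,\cdot\,]_{2}$ in place of $|\cdot|_{0,i}$ and $|\cdot|_{2,i}$.

\medskip
The inequalities in {\bf(A3)} do not involve the network.  Join $i$ and $j$ when $w_{ij}+w_{ji}>0$, and let $\varrho$ be $\log2$ times
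the graph distance.  At $(x_{i},m^{i}_{x})$, a monomial in \eqref{star} with $n\geq1$ is an average of modes $e_{k}$ with
$\omega_{i}(k)\leq2$ and $|k|^{2}\leq(n+1)\sum_{p}|l_{p}|^{2}$.  Since $2(n+1)\leq4^{n}$, assumption {\bf(A3)} implies {\bf(A1)} on every
network.

\begin{corollary}\label{cor:local}
Assume {\bf(A3)}.  Let two locally finite graphs have isomorphic balls of radius $n\geq1$ about their roots.  Identify these
balls, and call the root $o$.  Then for every $T$,
\[
\|u^{o}-\tilde{u}^{o}\|_{2}\leq2^{1-n}R.
\]
If the initial states agree on the balls, then $|\E\varphi(X^{o}_{t})-\E\varphi(\tilde{X}^{o}_{t})|\leq2^{-n}|\varphi|_{0}$ for all $t\in[0,T]$
and all functions $\varphi$ in the Wiener algebra of $\T^{d}$.
\end{corollary}

\begin{proof}
Take $I$ to be the union of the two vertex sets, glued along the balls.  In each game, add the missing vertices as players
with zero data, at infinite distance from the rest.  By uniqueness, this does not change the solution for the original
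players.  The players within distance $n-1$ of $o$ have the same data in both games.  Thus $r(o)\geq n\log2$, and
Theorem \ref{thm:local} applies.
\end{proof}

Consequently, along any locally convergent sequence of rooted graphs, the coefficients $c^{o}[u]$ chosen by the root
converge to those of the game on the limit graph.  So does the law of her state, for compatible initial states.  Both limits
are uniform in time and in the horizon.  No bound on the degrees is needed.  For example, the games on discrete tori
converge to the game on $\mathbb{Z}^{n}$, and the games on Erd\H{o}s--R\'{e}nyi graphs of fixed mean degree converge in
distribution to the game on a Poisson Galton--Watson tree.

\section{Large degrees, small weights}\label{sec:dense}

We continue to assume {\bf(A3)}, and we now regard $\eta=\sup_{i,j}w_{ij}$ as small.  With
$c(y,m,z)=\sum_{\beta}c_{\beta}(y,m)z^{\beta}$, and $f$ defined likewise, the mean field games system is
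\begin{equation}\label{hjb}
\partial_{t}v+\nu\Delta v+c(y,m_{t},\partial v)\cdot\partial v+f(y,m_{t},\partial v)=0,\qquad v(T)=g(\cdot,m_{T}),
\end{equation}
\begin{equation}\label{fp}
\partial_{t}m_{t}=\nu\Delta m_{t}+\sum_{\mu\in\mathcal{D}}(-\partial)^{\mu}\big(c_{\mu}(y,m_{t},\partial v)\,m_{t}\big),
\end{equation}
with $m_{0}$ given.  We understand \eqref{fp} in the sense of distributions.  On a general network $u^{i}$ is not close to a
function of $(x_{i},m^{i}_{x})$, since the neighbors of $i$ react to their own neighbors.  We therefore enlarge the class
\eqref{star}.

\subsection{Series of trees}\label{sec:trees}

A \emph{tree} $\tau$ is an isomorphism class of finite rooted trees with a label $l_{p}\in\mathbb{Z}^{d}$ at each vertex $p$.  The root is
$p=0$.  Let $n(\tau)$ be the number of edges, and let $\lambda(\tau)=\sum_{p}|l_{p}|^{2}$.  We form $\tau\circ_{p}\sigma$ by identifying the
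root of $\sigma$ with the vertex $p$ of $\tau$ and adding their labels.  The product $\tau\sigma=\tau\circ_{0}\sigma$ is commutative and
associative.

For a formal series $Y=\sum_{\tau}Y_{\tau}(t)\tau$, we define
\[
\|Y\|_{0}=\sum_{\tau}4^{n(\tau)}\sup_{t}|Y_{\tau}|,\qquad\|Y\|_{2}=\sum_{\tau}4^{n(\tau)}\lambda(\tau)\sup_{t}|Y_{\tau}|.
\]
The norms at a fixed time are again $|Y|_{0}$ and $|Y|_{2}$.  We regard \eqref{star} as a series of trees of depth at most one.
Given a list of series $C=(C_{\mu})_{\mu\in\mathcal{D}}$, we define linear operators by
\[
\Lambda\tau=\lambda(\tau)\tau,\qquad(J\tau)_{\mu}=(\ii l_{0})^{\mu}\tau,\qquad
\mathcal{Q}(C,\tau)=\sum_{p,\mu,\sigma}(\ii l_{p})^{\mu}C_{\mu,\sigma}\,\tau\circ_{p}\sigma.
\]
Since $n(\tau\circ_{p}\sigma)=n(\tau)+n(\sigma)$, it follows from \eqref{integer} that
\[
\|YY'\|_{0}\leq\|Y\|_{0}\|Y'\|_{0},\qquad\|JY\|_{0}\leq\|Y\|_{2},\qquad\|\mathcal{Q}(C,Y)\|_{0}\leq\|C\|_{0}\|Y\|_{2}.
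\]

These are the analogues of \eqref{algebra} and \eqref{Qweighted}.  The operator $\Lambda$ is diagonal, so the analogue of
\eqref{gain} holds as well.  The trees with $\lambda(\tau)=0$ play the part of the mean, since $J$ and $\mathcal{Q}(C,\cdot)$ annihilate
them.  The proof of Theorem \ref{thm:main} used nothing else.  It therefore yields a series $U$ with $\|U\|_{0}<\infty$ and
$\|U\|_{2}\leq R$ which solves
\begin{equation}\label{treeEquation}
\partial_{t}U-\nu\Lambda U+\mathcal{Q}(C,U)+F=0,\qquad U(T)=g,
\end{equation}
where
\[
C=\sum_{\beta}c_{\beta}(JU)^{\beta},\qquad F=\sum_{\beta}f_{\beta}(JU)^{\beta},\qquad\|C\|_{0}\leq\nu/12.
\]
By uniqueness, $U$ is unchanged if we conjugate its coefficients and negate all labels.  In the same way, the proof of
Lemma \ref{lem:linear} gives, for each series $\Phi$ and each $t$, a solution of
\begin{equation}\label{treeLinear}
\partial_{s}\Psi-\nu\Lambda\Psi+\mathcal{Q}(C,\Psi)=0,\qquad\Psi(t)=\Phi,
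\end{equation}
with $\|\Psi\|_{0}\leq2|\Phi|_{0}$ and $\int_{0}^{t}|\Psi|_{2}\,ds\leq2|\Phi|_{0}/\nu$.  None of these objects depends on the network.

\subsection{Collision estimates}\label{sec:collisions}

A tree can be evaluated in two ways.  At a point $y\in\T^{d}$ and a probability measure $m$, we set
\[
\tau(y,m)=e^{\ii l_{0}\cdot y}\prod_{p\neq0}\langle m,l_{p}\rangle.
\]
On a network, we assign a random player $j_{p}$ to each vertex.  We take $j_{0}=i$, and each child of a vertex $p$ is
assigned independently with law $(w_{j_{p}j})_{j\in I}$.  We then set
\[
\tau^{i}(x)=\mathbf{E}\exp\Big(\ii\sum_{p}l_{p}\cdot x_{j_{p}}\Big),
\]
where $\mathbf{E}$ averages over the assignment.  Both evaluations extend linearly to series, and both respect products.  For the
series \eqref{star} we have $h^{i}(x)=h(x_{i},m^{i}_{x})$.

Of two distinct vertices, at least one is not an ancestor of the other.  Conditioning on the players assigned outside its
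subtree shows that the two vertices receive the same player with probability at most $\eta$.  Hence, with $n=n(\tau)$,
\begin{equation}\label{collision}
\mathbf{P}(\text{the }j_{p}\text{ are not all distinct})\leq\tfrac{1}{2}n(n+1)\eta.
\end{equation}

\begin{lemma}\label{lem:collision}
For every series $Y$ and every $i$, we have $\|Y^{i}\|_{0}\leq\|Y\|_{0}$ and $\|Y^{i}\|_{2}\leq\|Y\|_{2}$.  With $C^{\bullet}=(C^{j})_{j\in I}$,
we also have
\begin{gather*}
\|\partial_{i}Y^{i}-(JY)^{i}\|_{0}\leq\eta\|Y\|_{2},\qquad\|\Delta Y^{i}+(\Lambda Y)^{i}\|_{0}\leq\eta\|Y\|_{2},\\
\|Q(C^{\bullet},Y^{i})-\mathcal{Q}(C,Y)^{i}\|_{0}\leq\eta\|C\|_{0}\|Y\|_{2}.
\end{gather*}
The same estimates hold at a fixed time.
\end{lemma}

\begin{proof}
It is enough to consider a single tree $\tau$, with $n$ edges.  We have $\tau^{i}=\mathbf{E}e_{k}$, where $k$ is the random mode with
entries $k_{j}=\sum_{p:j_{p}=j}l_{p}$.  The first two bounds follow from $|k|^{2}\leq(n+1)\lambda(\tau)$.  By conditional independence,
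$(\tau\circ_{p}\sigma)^{i}=\mathbf{E}[\sigma^{j_{p}}e_{k}]$, and therefore
\[
\mathcal{Q}(C,\tau)^{i}=\mathbf{E}\Big[\sum_{p,\mu}(\ii l_{p})^{\mu}C_{\mu}^{j_{p}}e_{k}\Big].
\]
Each of the three differences is thus the average of a quantity which vanishes when the $j_{p}$ are distinct.  In all cases
this quantity has norm at most $(n+2)\lambda(\tau)$, times $\|C\|_{0}$ for the third difference.  We conclude by \eqref{collision},
since $n(n+1)(n+2)/2\leq4^{n}$.
\end{proof}

\subsection{The mean field theorem}

\begin{theorem}\label{thm:dense}
Assume {\bf(A3)}, and let $T>0$.  On every network, and for every player $i$,
\begin{equation}\label{valueRate}
\|u^{i}-U^{i}\|_{2}\leq2R\eta.
\end{equation}
For each probability measure $m_{0}$ on $\T^{d}$, there is a solution $(v,m)$ of \eqref{hjb}, \eqref{fp} with
$v(t,y)=U(t,y,m_{t})$, independent of the network, which has the following property.  If the initial states are independent
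with law $m_{0}$, then the equilibrium process satisfies
\begin{gather}
\Big|\E\varphi(X^{i}_{t})-\int\varphi\,dm_{t}\Big|\leq4\eta|\varphi|_{0},\label{lawRate}\\
\Big(\E\big|\partial_{i}^{\mu}u^{i}(t,X_{t})-\partial^{\mu}v(t,X^{i}_{t})\big|^{2}\Big)^{1/2}\leq7R\eta^{1/2},\label{actionRate}
\end{gather}
for all $i\in I$, $t\in[0,T]$, and $\mu\in\mathcal{D}$, and all $\varphi$ in the Wiener algebra of $\T^{d}$.
\end{theorem}

\begin{proof}
We begin with \eqref{valueRate}.  Let $Z^{j}=(JU)^{j}$, so that $\|Z^{j}\|_{0}\leq R$.  Since evaluation respects products, we have
$C^{j}=c^{j}(\cdot,Z^{j})$ and $F^{j}=f^{j}(\cdot,Z^{j})$.  By \eqref{treeEquation} and Lemma \ref{lem:collision},
\[
\big\|\partial_{t}U^{i}+\nu\Delta U^{i}+Q(C^{\bullet},U^{i})+F^{i}\big\|_{0}\leq\tfrac{13}{12}\nu R\eta,\qquad U^{i}(T)=g^{i}.
\]
Let $\delta=\sup_{i}\|u^{i}-U^{i}\|_{2}$, which is at most $2R$.  Lemma \ref{lem:collision} gives
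$\|\partial_{j}u^{j}-Z^{j}\|_{0}\leq\delta+R\eta$.  We subtract the two equations, split as in \eqref{splitting}, and apply
\eqref{composition} and \eqref{gain}.  This yields
\[
\delta\leq\tfrac{1}{12}\delta+\tfrac{2}{12}(\delta+R\eta)+\tfrac{13}{12}R\eta,
\]
and so $\delta\leq2R\eta$.  It follows that
\begin{equation}\label{closeCoefficients}
\|\partial_{j}u^{j}-Z^{j}\|_{0}\leq3R\eta,\qquad\|c^{j}[u]-C^{j}\|_{0}\leq\nu\eta/4.
\end{equation}

We next construct $(v,m)$.  The function $C(t,y,m)=c(y,m,\partial_{y}U(t,y,m))$ is real, is bounded by $\nu/12$, and is continuous
for the weak topology on measures.  We seek a curve of probability measures, starting from $m_{0}$, such that
\begin{equation}\label{moments}
\frac{d}{dt}\langle m_{t},l\rangle=-\nu|l|^{2}\langle m_{t},l\rangle
+\sum_{\mu}(\ii l)^{\mu}\int C_{\mu}(t,y,m_{t})e^{\ii l\cdot y}\,m_{t}(dy),\qquad l\in\mathbb{Z}^{d}.
\end{equation}
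If the argument $m_{t}$ of $C$ is replaced by $m_{\max(t-\varepsilon,0)}$, the problem is linear on successive intervals of length
$\varepsilon$.  It is then solved by the laws of a diffusion with continuous coefficients.  Each function $\langle m_{t},l\rangle$ is
Lipschitz in $t$, uniformly in $\varepsilon$, so a subsequence converges to a solution of \eqref{moments} as $\varepsilon\to0$.

The product rule and \eqref{moments} show that, for every tree,
\begin{equation}\label{chain}
\big(\partial_{t}+\nu\Delta_{y}+C(t,y,m_{t})\cdot\partial_{y}\big)\big[\tau(y,m_{t})\big]
=\big(-\nu\Lambda\tau+\mathcal{Q}(C,\tau)\big)(y,m_{t}).
\end{equation}
Here the derivatives in $y$ produce the terms with $p=0$, and the time derivative produces the others.  Summing
\eqref{chain} against the coefficients of $U$ shows that $v(t,y)=U(t,y,m_{t})$ solves \eqref{hjb}.  Equation \eqref{moments} is
then \eqref{fp}.

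We now prove that, for every series $\Phi$ with $|\Phi|_{0}<\infty$,
\begin{equation}\label{observable}
\Big|\E\Phi^{i}(X_{t})-\int\Phi(y,m_{t})\,m_{t}(dy)\Big|\leq4\eta|\Phi|_{0}.
\end{equation}
Let $\Psi$ solve \eqref{treeLinear}.  By \eqref{chain}, the function $\Psi(s,y,m_{s})$ solves the backward equation dual to
\eqref{fp}.  Thus $\int\Psi(s,y,m_{s})\,m_{s}(dy)$ is constant in $s$.  On the network, Lemma \ref{lem:collision} and
\eqref{closeCoefficients} give
\[
\big|\partial_{s}\Psi^{i}+\nu\Delta\Psi^{i}+Q(c[u],\Psi^{i})\big|_{0}
\leq\big(\tfrac{13}{12}+\tfrac{1}{4}\big)\nu\eta\,|\Psi(s)|_{2}.
\]
By \eqref{dynkin} and the bound on $\int_{0}^{t}|\Psi|_{2}\,ds$, we obtain
\[
|\E\Phi^{i}(X_{t})-\E\Psi^{i}(0,X_{0})|\leq3\eta|\Phi|_{0}.
\]
If the $j_{p}$ are distinct, then $\E\exp(\ii\sum_{p}l_{p}\cdot X_{0}^{j_{p}})=\prod_{p}\langle m_{0},l_{p}\rangle$.  Since $n(n+1)\leq4^{n}/2$,
it follows from \eqref{collision} that
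\[
\Big|\E\Psi^{i}(0,X_{0})-\int\Psi(0,y,m_{0})\,m_{0}(dy)\Big|\leq\tfrac{1}{2}\eta|\Psi(0)|_{0}\leq\eta|\Phi|_{0}.
\]
Together these prove \eqref{observable}.

Taking for $\Phi$ the function $\varphi$, regarded as a series of one-vertex trees, gives \eqref{lawRate}.  For \eqref{actionRate}, let
$\Xi=(JU(t))_{\mu}-\partial^{\mu}v(t,\cdot)$, where the second term is regarded in the same way.  Then $\Xi^{i}$ is real, $|\Xi|_{0}\leq2R$,
and $\Xi(y,m_{t})=0$ for all $y$.  With $\Phi=\Xi^{2}$, the estimate \eqref{observable} gives $\E|\Xi^{i}(X_{t})|^{2}\leq16R^{2}\eta$.  We
combine this with \eqref{closeCoefficients} and $\eta\leq1$ to obtain \eqref{actionRate}.
\end{proof}

\subsection{Examples}

For $N$ players with $w_{ij}=1/N$, the $j_{p}$ with $p\neq0$ are independent and uniform.  Thus
$U^{i}(t,x)=U(t,x_{i},\frac{1}{N}\sum_{j}\delta_{x_{j}})$, and \eqref{valueRate} is convergence of the Nash system to the master field.
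The rate is $1/N$, as in \cite{CDLL}, but the estimate now includes second derivatives, allows controlled volatility, and is
independent of $T$.

On a graph of minimum degree $D$ we have $\eta\leq1/D$.  The graph may be infinite, and no relation is required between $D$
and the number of vertices.  For instance, on $\mathbb{Z}^{n}$ the law of each player satisfies \eqref{lawRate} with $\eta=1/(2n)$, at
all times.  If {\bf(A2)} also holds, then by Theorem \ref{thm:unique} these conclusions and those of Section \ref{sec:sparse}
apply to every closed-loop equilibrium.

\begin{thebibliography}{99}

\bibitem{Ambrose} D.~M. Ambrose, \emph{Strong solutions for time-dependent mean field games with non-separable
Hamiltonians}, J. Math. Pures Appl. 113 (2018).

\bibitem{AL} M.~Arnese and D.~Lacker, \emph{Sharp propagation of chaos for mean field Langevin dynamics, control, and
games}, arXiv:2603.10988.

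\bibitem{BH} E.~Bayraktar and H.~Horikawa, \emph{Quantitative convergence rates for extended mean field games with
volatility control}, arXiv:2601.07028.

\bibitem{CDLL} P.~Cardaliaguet, F.~Delarue, J.-M. Lasry, and P.-L. Lions, \emph{The master equation and the convergence
problem in mean field games}, Annals of Mathematics Studies 201, Princeton University Press, 2019.

\bibitem{CCS} R.~Carmona, Q.~Cormier, and H.~M. Soner, \emph{Synchronization in a Kuramoto mean field game}, Comm.
Partial Differential Equations 48 (2023).

\bibitem{CJR} M.~Cirant, J.~Jackson, and D.~F. Redaelli, \emph{A non-asymptotic approach to stochastic differential games
with many players under semi-monotonicity}, preprint, 2025.

\bibitem{CR1} M.~Cirant and D.~F. Redaelli, \emph{Some remarks on linear-quadratic closed-loop games with many players},
Dyn. Games Appl.

\bibitem{CR2} M.~Cirant and D.~F. Redaelli, \emph{A priori estimates and large population limits for some nonsymmetric
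Nash systems with semimonotonicity}, Comm. Pure Appl. Math.

\bibitem{DR} J.~Duchon and R.~Robert, \emph{Global vortex sheet solutions of Euler equations in the plane}, J.
Differential Equations 73 (1988).

\bibitem{FFI} Y.~Feng, J.-P. Fouque, and T.~Ichiba, \emph{Linear-quadratic stochastic differential games on directed chain
networks}, preprint, 2020.

\bibitem{HS} R.~Holley and D.~W. Stroock, \emph{A martingale approach to infinite systems of interacting processes}, Ann.
Probab. 4 (1976).

\bibitem{HMC} M.~Huang, R.~P. Malham\'{e}, and P.~E. Caines, \emph{Large population stochastic dynamic games: closed-loop
McKean--Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. 6 (2006).

\bibitem{JPS} P.-E. Jabin, D.~Poyato, and J.~Soler, \emph{Mean-field limit of non-exchangeable systems}, Comm. Pure Appl.
Math. 78 (2025).

\bibitem{JM} J.~Jackson and A.~R. M\'{e}sz\'{a}ros, \emph{Unconditional well-posedness of the master equation for monotone
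mean field games of controls}, arXiv:2601.22845.

\bibitem{KT} J.~R. Kirkwood and L.~E. Thomas, \emph{Expansions and phase transitions for the ground state of quantum Ising
lattice systems}, Comm. Math. Phys. 88 (1983).

\bibitem{Lacker} D.~Lacker, \emph{On the convergence of closed-loop Nash equilibria to the mean field game limit}, Ann.
Appl. Probab. 30 (2020).

\bibitem{LRW} D.~Lacker, K.~Ramanan, and R.~Wu, \emph{Local weak convergence for sparse networks of interacting processes},
Ann. Appl. Probab. 33 (2023).

\bibitem{LS} D.~Lacker and A.~Soret, \emph{A case study on stochastic games on large graphs in mean field and sparse
regimes}, Math. Oper. Res. 47 (2022).

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. 2 (2007).

\bibitem{NT} E.~Neuman and S.~Tuschmann, \emph{Stochastic games on large sparse graphs}, preprint, 2026.

\bibitem{R1} D.~F. Redaelli, \emph{Short-time existence and uniqueness for some infinite-dimensional Nash systems},
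preprint, 2024.

\bibitem{R2} D.~F. Redaelli, \emph{Long-time and large-population limits of displacement monotone linear-quadratic Nash
systems}, arXiv:2609.31091.

\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan, \emph{Multidimensional diffusion processes}, Springer, 1979.

\end{thebibliography}

\end{document}
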